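\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ch}{ch}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pn}{\mathfrak{pe}(n)}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Jantzen middles via singular vectors]{Jantzen middles for the periplectic Lie superalgebra via singular vectors}
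\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.-W. Chen proved that an integral block of the category $\cO$ of $\pn$ has a non-semisimple Jantzen middle exactly when it is atypical, and that such a block has no Kazhdan--Lusztig theory in the sense of Cline, Parshall and Scott. We give a simpler proof, working directly with the localization that defines the twisting functor. Two explicit singular vectors show the failure of semisimplicity. The link with Kazhdan--Lusztig theory, valid for all Lie superalgebras of type I-0, follows from $\mathfrak{sl}(2)$-theory and first extension groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A Jantzen middle is the radical of the image of a simple module under the twisting functor of a simple reflection. For regular blocks of a semisimple Lie algebra, the semisimplicity of these modules is one form of the Kazhdan--Lusztig conjecture, by Andersen and Stroppel \cite[Section 7]{AS}. For basic classical Lie superalgebras, Coulembier \cite[Theorem 6.4]{Co} derived semisimplicity from the existence of an abstract Kazhdan--Lusztig theory \cite{CPS}, and applied this to $\gl(m|n)$. Chen \cite{Ch} carried the implication over to Lie superalgebras of type I-0 and found that semisimplicity fails for the periplectic Lie superalgebra $\pn$. The related question of Koszulity has been settled for $\mathfrak{pe}(2)$ by Kinley \cite{Ki}.

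\subsection{}
We reprove both main results of \cite{Ch} in full. Here $\cO^\Z$ is the integral part of the category $\cO$; the other terms are defined in Sections \ref{sec:pre} and \ref{sec:middles}.

\begin{thmA}
Let $\g$ be a Lie superalgebra of type I-0. If a block of $\cO^\Z$ has a Kazhdan--Lusztig theory in the sense of \cite[Definition 3.3]{CPS}, then all Jantzen middles in this block are semisimple.
\end{thmA}

\begin{thmB}
Let $\g=\pn$. The blocks of $\cO^\Z$ that contain a non-semisimple Jantzen middle are precisely the atypical ones. In particular, no atypical block of $\cO^\Z$ has a Kazhdan--Lusztig theory.
\end{thmB}

\subsection{}
Let $L$ be a simple module of integral highest weight on which a negative simple even root vector $f$ acts injectively. We realize its Jantzen middle inside $L_f/L$, where $L_f$ is the localization at $f$.

For atypical blocks, the proof in \cite{Ch} combines the block classification of \cite{CC}, odd reflections, the simplicity criterion for Kac modules, the simplicity of socles of Verma supermodules \cite{CCM}, and formulas for the top and socle of a Jantzen middle in terms of extensions. Our treatment of these blocks uses none of this. Take the \emph{last} simple root $\ep_{n-1}-\ep_n$ and any integral highest weight $\la$ with $\la_n-\la_{n-1}=2$. If $v\in L$ is a highest weight vector and $y$ is a root vector for $-\ep_{n-1}-\ep_n$, then the classes of
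\[
f^{-1}v\qquad\text{and}\qquad yf^{-1}v
\]
are both singular vectors of the Jantzen middle, which is therefore not semisimple. For $n=2$ this is the module described by other means in \cite[Section 3.2]{Ch}.

For Theorem A we keep the plan of \cite{Co,Ch}: restrict the parity of the standard modules mapping to the Jantzen middle and of the costandard modules to which it maps, then apply a criterion of the kind introduced in \cite[Theorem 4.1]{CPS}. In \cite{Ch} the two restrictions are proved separately, using the derived equivalence given by twisting, its relation to completion functors, a four-term exact sequence for twisted Verma modules, and a theorem on tops of Kac-induced modules. Here a single lifting argument gives both (Lemma \ref{lem:lift}). We also prove the criterion, as well as the facts we need about twisted simple modules.

For typical blocks we follow the reduction to $\gl(n)$ in \cite{Ch} and claim no new idea. This is the only place where a deep result is quoted, namely the Kazhdan--Lusztig theorem for the Lie algebra $\gl(n)$. Some such input is unavoidable, because Theorem B implies the Kazhdan--Lusztig conjecture in type $A$ (Remark \ref{rem:KL}). Otherwise we assume only the basic properties of $\cO$ and the construction of twisting functors.

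\subsection{}
Section \ref{sec:pre} fixes notation. Theorem A is proved in Section \ref{sec:middles} and Theorem B in Section \ref{sec:pe}.

\section{Preliminaries}\label{sec:pre}

\subsection{Assumptions and notation}
The ground field is $\C$. Throughout, $\g$ is a finite-dimensional Lie superalgebra of \emph{type I-0}. This means that $\g=\g_{-1}\oplus\g_0\oplus\g_1$ is $\Z$-graded, the even part $\g_0$ is reductive and acts semisimply on the odd part $\g_{-1}\oplus\g_1$, and an element $H$ of a Cartan subalgebra $\h\subseteq\g_0$ acts on $\g_k$ by $k$. Reductive Lie algebras are included, with $H=0$.

Fix a triangular decomposition $\g_0=\n_0^-\oplus\h\oplus\n_0^+$ with simple roots $\Pi_0$, Weyl group $W$ and Weyl vector $\rho$. Put $\n^\pm=\n_0^\pm\oplus\g_{\pm1}$ and $w\cdot\la=w(\la+\rho)-\rho$. All weights below are \emph{integral}, that is, $\langle\la,\al^\vee\rangle\in\Z$ for $\al\in\Pi_0$.

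Let $\Psi$ consist of the weights of $\n^+$ and the negatives of the weights of $\n^-$. Write $\mu\le\la$ if $\la-\mu\in\Z_{\ge0}\Psi$. An element of $\Psi$ either takes the value $1$ on $H$, or vanishes on $H$ and is a positive root of $\g_0$. Hence $\le$ is a partial order, and for $\al\in\Pi_0$ we have:
\begin{equation}\label{eq:simple}
\text{if a sum of elements of $\Psi$ lies in $\Z\al$, then every summand is $\al$.}
\end{equation}

\subsection{The category $\cO$}

\subsubsection{}\label{sec:O}
The category $\cO$ consists of the finitely generated $\g$-modules that are semisimple over $\h$ and locally finite over $\n^+$, and $\cO^\Z$ consists of those with integral weights. These modules have finite length and finite-dimensional weight spaces. As in \cite[Section 2]{CC}, we fix their $\Z_2$-gradings by means of the eigenvalues of $H$, so parity shifts play no role.

Let $\Delta(\la)$ be the Verma module of highest weight $\la$ and $L(\la)$ its simple top. A \emph{singular vector} is a non-zero weight vector killed by $\n^+$. It generates a quotient of a Verma module, hence a module with simple top.

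Interchanging $\n^+$ with $\n^-$ and $H$ with $-H$ preserves our assumptions. The restricted dual $M\mapsto\bigoplus_\mu M_\mu^*$ is an exact anti-equivalence between the two resulting categories $\cO$. The costandard module $\nabla(\la)$ is the dual of the opposite Verma module of weight $-\la$. Thus duality interchanges standard and costandard modules, and this is what the word ``dually'' refers to below. By Frobenius reciprocity,
\begin{equation}\label{eq:frob}
\Hom_\cO(\Delta(\mu),M)=(M^{\n^+})_\mu,\qquad
\Hom_\cO(M,\nabla(\mu))=\bigl((M/\n^-M)_\mu\bigr)^*.
\end{equation}
If $\mu$ is a maximal weight of $M$, these spaces are $M_\mu$ and $M_\mu^*$.

\subsubsection{}
Given $\al\in\Pi_0$, write $s=s_\al$. Choose root vectors $e$ for $\al$ and $f$ for $-\al$ such that $e,[e,f],f$ is an $\mathfrak{sl}(2)$-triple, and let $\fs_\al$ be its span. A $\g$-module is \emph{$\al$-finite} if it is a sum of finite-dimensional $\fs_\al$-modules, and \emph{$\al$-free} if $f$ acts injectively on it.

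The sum of all finite-dimensional $\fs_\al$-submodules of a $\g$-module $M$ is its largest $\al$-finite $\g$-submodule. For $M\in\cO$ it is the set of vectors killed by a power of $f$. So the $\al$-finite modules form a Serre subcategory of $\cO$, and $M\in\cO$ is $\al$-free if and only if it has no non-zero $\al$-finite submodule.

Let $v$ be a singular vector of weight $\nu$, with $k=\langle\nu,\al^\vee\rangle+1>0$. Then
\begin{equation}\label{eq:sing}
f^kv\text{ has weight }s\cdot\nu\text{ and is killed by }\n^+.
\end{equation}
For $\n_0^+$ this is the usual computation, and $\g_1$ kills all of $U(\g_0)v$. It follows that $L(\nu)$ is $\al$-finite if $\langle\nu,\al^\vee\rangle\ge0$. Otherwise it is $\al$-free, by $\mathfrak{sl}(2)$-theory. Applying \eqref{eq:sing} in the indecomposable modules $\Delta(\nu)$, we also see that
\begin{equation}\label{eq:orbit}
\text{the modules $L(w\cdot\la)$, $w\in W$, lie in a single block.}
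\end{equation}

\subsection{The periplectic Lie superalgebra}
The Lie superalgebra $\pn\subset\gl(n|n)$ consists of the matrices
\[
\begin{pmatrix}A&B\\ C&-A^t\end{pmatrix},\qquad B=B^t,\quad C=-C^t.
\]
We identify elements of $\g_0=\gl(n)$, $\g_1$ and $\g_{-1}$ with their blocks $A$, $B$ and $C$, respectively. Then
\begin{equation}\label{eq:bracket}
[A,C]=-A^tC-CA,\qquad [B,C]=BC.
\end{equation}
Take $\h$ diagonal, $\n_0^+$ strictly upper triangular and $H=\frac12\sum_iE_{ii}$. Write $\la=\sum_i\la_i\ep_i$, where the $\ep_i$ are dual to the $E_{ii}$, and normalize $\rho=\sum_i(n-i)\ep_i$. For $i<j$ put
\[
x_{ij}=E_{ij}+E_{ji}\in\g_1,\qquad y_{ij}=E_{ji}-E_{ij}\in\g_{-1}.
\]
Their weights are $\ep_i+\ep_j$ and $-\ep_i-\ep_j$, and $[x_{ij},y_{ij}]=E_{ii}-E_{jj}$.

Following \cite{Se}, a weight $\la$ is \emph{atypical} if two coordinates of $\la+\rho$ differ by $1$, and \emph{typical} otherwise. This depends only on $W\cdot\la$. A block is \emph{atypical} if it contains some $L(\la)$ with $\la$ atypical, and \emph{typical} otherwise.

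\section{The Jantzen middles}\label{sec:middles}

In this section $\g$ is any Lie superalgebra of type I-0, and $\al\in\Pi_0$.

\subsection{Twisting functors}
Let $M_f=U(\g)[f^{-1}]\otimes_{U(\g)}M$ be the Ore localization of a module $M$. Consider the automorphism
\[
\varphi=\exp(\operatorname{ad}e)\exp(-\operatorname{ad}f)\exp(\operatorname{ad}e)
\]
of $\g$. It preserves each $\g_k$, acts on $\h$ as $s$, and sends $e$ to $-f$. Let $M^\varphi$ be the twist of $M$ by $\varphi$. If $M$ is $\al$-finite, then $\exp(e)\exp(-f)\exp(e)$ is an isomorphism $M\cong M^\varphi$.

Arkhipov's \emph{twisting functor} is
\[
T_sM=\operatorname{coker}(M\to M_f)^\varphi .
\]
It is an endofunctor of $\cO$; see \cite[Section 3.6]{CMW} and \cite[Section 5]{CM}. The \emph{Jantzen middle} is $U_\al(\la)=\rad T_sL(\la)$. If $L(\la)$ is $\al$-finite, then $L(\la)_f=0$ and so $U_\al(\la)=0$. We count the zero module as semisimple.

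The next proposition is known in substance; compare \cite[Theorem 6.3]{AS}, \cite[Theorem 5.12]{CM} and \cite[Section 3.2]{Ch}. The module $E$ is the Enright completion of $L$, whose construction by localization goes back to Deodhar \cite{De} and Mathieu \cite{Ma}.

\begin{prop}\label{prop:middle}
Suppose that $L=L(\la)$ is $\al$-free. Then $U=U_\al(\la)$ is isomorphic to the largest $\al$-finite submodule of $L_f/L$. In the block of $L$ there are exact sequences
\begin{equation}\label{eq:two}
0\to L\to E\to U\to0,\qquad 0\to U\to T_sL\to L\to0,
\end{equation}
where $E$ has no non-zero $\al$-finite submodule and $T_sL$ has no non-zero $\al$-finite quotient.
\end{prop}

\begin{proof}
Since $f$ is surjective on $L_f/L$, the element $e$ is surjective on every quotient of $T_sL$. So no non-zero quotient is $\al$-finite.

Since $f$ is bijective on $L_f$ and the weights are integral, $\ch L_f=\ch L+s(\ch T_sL)$ is $s$-invariant. Hence so is $\ch T_sL-\ch L$. Characters of $\al$-finite modules are $s$-invariant too. Therefore the finite sum
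\[
\sum_{\langle\mu,\al^\vee\rangle<0}c_\mu\ch L(\mu),\qquad c_\mu=[T_sL:L(\mu)]-\delta_{\la\mu},
\]
is $s$-invariant. If $\mu$ were maximal among its indices with $c_\mu\ne0$, then the weight $\mu$ would occur in the sum and the weight $s\mu>\mu$ would not. So all these $c_\mu$ vanish: $L$ is the only $\al$-free composition factor of $T_sL$, and it occurs once.

Let $N$ be the largest $\al$-finite submodule of $T_sL$. Then $T_sL/N$ has no non-zero $\al$-finite submodule or quotient. Its socle and its top are thus both $L$, which has multiplicity one, so $T_sL/N\cong L$. Every map from $T_sL$ onto a simple module kills $N$, as that module is $\al$-free. Hence $N=U$.

Twisting by $\varphi$ does not change an $\al$-finite module, so $U$ is isomorphic to the largest $\al$-finite submodule of $L_f/L$. Let $E\subseteq L_f$ be the preimage of this submodule. It lies in $\cO$ and is $\al$-free, so its socle is $L$. Thus $E$ and $T_sL$ are indecomposable and lie in the block of $L$.
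\end{proof}

\subsection{Abstract Kazhdan--Lusztig theory}
Let $\cB$ be a block of $\cO^\Z$. A \emph{Kazhdan--Lusztig theory} for $\cB$ \cite[Definition 3.3]{CPS} amounts to an integer-valued length function $\ell$ on the highest weights of its simple modules such that, for all $i$,
\begin{equation}\label{eq:KL}
\Ext^i_\cO(\Delta(\nu),L(\la))\ne0\ \text{ or }\ \Ext^i_\cO(L(\la),\nabla(\nu))\ne0
\quad\Longrightarrow\quad \ell(\la)-\ell(\nu)\equiv i.
\end{equation}
All congruences are modulo $2$. In the next three lemmas we assume that $\ell$ satisfies \eqref{eq:KL} \emph{for $i=1$ only}, and that all modules lie in $\cB$. This assumption is preserved by the duality of Section \ref{sec:O}.

\begin{lem}\label{lem:parity}
\textup{(a)} Let $R$ be the radical of a non-zero quotient $Q$ of $\Delta(\nu)$. If $R_\mu\not\subseteq\n^-R$, then $\ell(\mu)\not\equiv\ell(\nu)$.

\textup{(b)} If $\langle\nu,\al^\vee\rangle\ge0$, then $\ell(s\cdot\nu)\not\equiv\ell(\nu)$.
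\end{lem}

\begin{proof}
(a) As $\mu\ne\nu$, \eqref{eq:frob} gives $\Hom_\cO(Q,\nabla(\mu))=0$ and $\Hom_\cO(R,\nabla(\mu))\ne0$. The latter space therefore embeds in $\Ext^1_\cO(L(\nu),\nabla(\mu))$.

(b) Take $Q=\Delta(\nu)$, with highest weight vector $v$, and $k=\langle\nu,\al^\vee\rangle+1$. By \eqref{eq:sing}, $0\ne f^kv\in R_{s\cdot\nu}$. By \eqref{eq:simple}, $(\n^-R)_{s\cdot\nu}=f(R\cap\C f^{k-1}v)$. This is zero, since $e^{k-1}f^{k-1}v$ is a non-zero multiple of $v$. Now apply (a).
\end{proof}

\begin{lem}\label{lem:lift}
Let $N$ be $\al$-finite. Each of the following implies $\ell(\nu)\not\equiv\ell(\la)$.
\begin{enumerate}
\item[(a)] $\Hom_\cO(\Delta(\nu),N)\ne0$, and there is an exact sequence $0\to L(\la)\to E\to N\to0$ in which $E$ has no non-zero $\al$-finite submodule.
\item[(b)] $\Hom_\cO(N,\nabla(\nu))\ne0$, and there is an exact sequence $0\to N\to E\to L(\la)\to0$ in which $E$ has no non-zero $\al$-finite quotient.
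\end{enumerate}
\end{lem}

\begin{proof}
The two cases are dual, so assume (a). If a non-zero map $\Delta(\nu)\to N$ does not lift to $E$, then $\Ext^1_\cO(\Delta(\nu),L(\la))\ne0$ and we are done.

If it lifts, then $E$ has a singular vector $v$ of weight $\nu$ with non-zero image in $N$. Since $N$ is $\al$-finite, $k=\langle\nu,\al^\vee\rangle+1$ is positive and $f^kv\in L(\la)$. Since $E$ is $\al$-free, $f^kv\ne0$. By \eqref{eq:sing} this is a singular vector of $L(\la)$, so $\la=s\cdot\nu$ and Lemma \ref{lem:parity}(b) applies.
\end{proof}

The following is a version of the complete reducibility criterion in \cite[Theorem 4.1]{CPS}.

\begin{lem}\label{lem:ss}
Suppose that $\ell$ has constant parity on the set of $\nu$ for which $\Hom_\cO(\Delta(\nu),M)$ or $\Hom_\cO(M,\nabla(\nu))$ is non-zero. Then $M$ is semisimple.
\end{lem}

\begin{proof}
Let $Q$ be the image of a non-zero map $\Delta(\nu)\to M$. A maximal weight $\mu$ of $\rad Q$ would satisfy $\Hom_\cO(\Delta(\mu),M)\ne0$, and also $\ell(\mu)\not\equiv\ell(\nu)$ by Lemma \ref{lem:parity}(a). Hence $\rad Q=0$ and $Q$ is simple. Dually, every non-zero map $M\to\nabla(\nu)$ has simple image.

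If $M\ne0$, let $\nu$ be a maximal weight of $M$. By \eqref{eq:frob} there are maps $\Delta(\nu)\to M\to\nabla(\nu)$ with non-zero composite. Both have image $L(\nu)$, so $L(\nu)$ is a direct summand of $M$. A complement inherits the hypothesis, and we conclude by induction on the length.
\end{proof}

Theorem A is contained in the next statement.

\begin{thm}\label{thm:A}
If some function $\ell$ satisfies \eqref{eq:KL} for $i=1$, then every Jantzen middle in $\cB$ is semisimple.
\end{thm}

\begin{proof}
Let $0\ne U=U_\al(\la)\in\cB$. Then $L(\la)$ is $\al$-free, and the sequences \eqref{eq:two} lie in $\cB$. By Lemma \ref{lem:lift}, $\ell(\nu)\equiv\ell(\la)+1$ whenever $\Hom_\cO(\Delta(\nu),U)$ or $\Hom_\cO(U,\nabla(\nu))$ is non-zero. Apply Lemma \ref{lem:ss}.
\end{proof}

\section{The Jantzen middles for $\pn$}\label{sec:pe}

From now on $\g=\pn$.

\subsection{Typical blocks}
Write $\cO^0$, $\Delta^0(\la)$, $L^0(\la)$, $T_s^0$ and $U^0_\al(\la)$ for the objects attached to $\g_0=\gl(n)$. We quote the Kazhdan--Lusztig theorem in its parity form, singular blocks included; see \cite{So}, \cite{Ir} and \cite[Theorem 3.11.4]{BGS}:
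\begin{quote}
Let $\eta$ be integral and antidominant, with dot stabilizer $W_\eta$. Let $w,w'\in W$ have minimal Coxeter length $l$ in $wW_\eta$ and $w'W_\eta$. Then
\[
\Ext^i_{\cO^0}(\Delta^0(w\cdot\eta),L^0(w'\cdot\eta))=0\quad\text{unless}\quad i\equiv l(w')-l(w).
\]
\end{quote}
As $\cO^0$ has a simple-preserving duality, this is \eqref{eq:KL} for its integral blocks. By Theorem \ref{thm:A} for $\g_0$, every $U^0_\al(\la)$ is semisimple. It lies in the block of $L^0(\la)$, so its summands have highest weights in $W\cdot\la$.

For a $\g_0$-module $V$, let $K(V)=U(\g)\otimes_{U(\g_0\oplus\g_1)}V$, with $\g_1V=0$. The Kac functor $K$ is exact, and $K(V)=\Lambda(\g_{-1})\otimes V$ as a module over $\g_{-1}\oplus\g_0$. The next lemma is due to Serganova \cite[Lemma 3.2]{Se}; see also \cite[Lemma 5.11]{CC}. We include a proof, which is the computation underlying the odd reflections of \cite{PS}.

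\begin{lem}\label{lem:Kac}
If $\la$ is typical, then $K(L^0(\la))\cong L(\la)$.
\end{lem}

\begin{proof}
Let $t=\sum_i2^{-i}E_{ii}\in\h$; it is positive on the positive roots of $\g_0$. List the roots $\ep_i+\ep_j$ with $i<j$ as $\beta_1,\dots,\beta_m$, so that $\beta_1(t)<\dots<\beta_m(t)$. Let $x_k,y_k$ be the corresponding $x_{ij},y_{ij}$. Let $v_0$ be a highest weight vector of $K(L^0(\la))$ and put $v_k=y_kv_{k-1}$. Every non-zero submodule meets the simple $\g_0$-module $\Lambda^m(\g_{-1})\otimes L^0(\la)$, and so contains $v_m$. It thus suffices to show that $x_kv_k$ is a non-zero multiple of $v_{k-1}$ for each $k$.

First, $x_kv_{k-1}=0$. This is clear for $k=1$. For $k\ge2$ the vector lies in $\Lambda^{k-2}(\g_{-1})\otimes L^0(\la)$, where the eigenvalues of $t-\la(t)$ are at most $-(\beta_1+\dots+\beta_{k-2})(t)$, and its own eigenvalue would exceed this bound by $(\beta_k-\beta_{k-1})(t)$.

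Now let $\beta_k=\ep_i+\ep_j$ with $i<j$. The earlier roots are the $\ep_i+\ep_b$ with $b>j$ and the $\ep_a+\ep_b$ with $i<a<b$. Among them $\ep_i$ occurs $n-j$ times and $\ep_j$ occurs $n-i-1$ times. Hence
\[
x_kv_k=(E_{ii}-E_{jj})v_{k-1}=(\la_i-\la_j+j-i-1)\,v_{k-1}.
\]
The scalar is $(\la+\rho)_i-(\la+\rho)_j-1$, which is non-zero.
\end{proof}

\begin{prop}\label{prop:typ}
If $\la$ is typical, then $U_\al(\la)\cong K(U^0_\al(\la))$ for all $\al\in\Pi_0$, and this module is semisimple.
\end{prop}

\begin{proof}
We may assume that $\langle\la,\al^\vee\rangle<0$, since otherwise both sides vanish. Put $V=L^0(\la)$, so that $L(\la)=K(V)$. As $f$ is nilpotent on $\Lambda(\g_{-1})$, it acts bijectively on $K(V_f)$ and locally nilpotently on $K(V_f)/K(V)=K(V_f/V)$. Hence $K(V)_f=K(V_f)$. Since $\varphi$ preserves the grading, $T_sL(\la)\cong K(T^0_sV)$.

Proposition \ref{prop:middle} for $\g_0$ now gives an exact sequence
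\[
0\to K(U^0_\al(\la))\to T_sL(\la)\to L(\la)\to0 .
\]
By the same proposition for $\g$, the middle term has simple top, so the first term is $U_\al(\la)$. It is a direct sum of modules $K(L^0(\mu))$ with $\mu\in W\cdot\la$, and these are simple by Lemma \ref{lem:Kac}.
\end{proof}

\begin{rem}\label{rem:KL}
The appeal to the Kazhdan--Lusztig theorem cannot be removed. By \cite[Theorem 5.4]{CC}, two integral weights belong to the same block exactly when they are linked by the dot action and translations by $\pm2\ep_i$. So the block of $L(\rho)$ is typical. For $\la\in W\cdot\rho$, the isomorphism above identifies $U^0_\al(\la)$ with $U_\al(\la)/\g_{-1}U_\al(\la)$, which is semisimple if $U_\al(\la)$ is. Thus Theorem B implies the semisimplicity of Jantzen middles in a regular block of $\gl(n)$, and hence the Kazhdan--Lusztig conjecture for $\gl(n)$ by \cite[Section 7]{AS}. This remark is not used in the proofs.
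\end{rem}

\subsection{Atypical blocks}

\begin{prop}\label{prop:atyp}
Let $\al=\ep_{n-1}-\ep_n$, and let $\la$ be any integral weight with $\la_n-\la_{n-1}=2$. Then $U_\al(\la)$ is not semisimple.
\end{prop}

\begin{proof}
Since $\langle\la,\al^\vee\rangle=-2$, the module $L=L(\la)$ is $\al$-free. Take $e=E_{n-1,n}$ and $f=E_{n,n-1}$ in $\g_0$, and $y=y_{n-1,n}\in\g_{-1}$. Let $v\in L$ be a highest weight vector. Put $u=f^{-1}v\in L_f$, and let $\bar u$ be its class in $L_f/L$.

\emph{The vector $\bar u$ is singular.} It is non-zero, as its weight $\la+\al$ is not a weight of $L$. We have $[e,f]u=0$, so $feu=ev=0$ and hence $eu=0$. Every weight of $L_f$ lies in $\mu+\Z\al$ for some $\mu\le\la$, so by \eqref{eq:simple} the other root vectors of $\n^+$ also kill $u$. Thus $\n^+u=0$. Moreover $fu=v\in L$, so $\fs_\al\bar u=0$. By Proposition \ref{prop:middle}, $U(\g)\bar u$ is isomorphic to a submodule of $U_\al(\la)$.

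\emph{The vector $y\bar u$ is killed by $\n^+$.} By \eqref{eq:bracket}, $[\n_0^+,y]=0$. For $B\in\g_1$, the matrix $[B,y]=By$ is traceless and vanishes outside its last two columns. It therefore lies in $\n_0^++\fs_\al$, which kills $\bar u$.

\emph{The vector $y\bar u$ is non-zero.} For $z=E_{nn}\in\g_1$ we have $[z,y]=f$. So $zyu=fu=v$, and $yu\ne0$. Its weight is $\la-2\ep_n$. If $yu$ belonged to $L$, its $H$-eigenvalue would place it in $\g_{-1}U(\n_0^-)v$. But every weight of that space has $n$-th coordinate in $\la_n-1+\Z_{\ge0}$. Hence $yu\notin L$.

The highest weight module $U(\g)\bar u$ thus has singular vectors of two different weights. It is indecomposable and not simple, so $U_\al(\la)$ is not semisimple.
\end{proof}

\begin{proof}[Proof of Theorem B]
A non-zero Jantzen middle $U_\al(\la)$ lies in the block of $L(\la)$. So all Jantzen middles in a typical block are semisimple, by Proposition \ref{prop:typ}.

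Suppose that a block contains $L(\mu)$ with $\mu$ atypical. Permuting the coordinates of $\mu+\rho$, we find $\la\in W\cdot\mu$ with $(\la+\rho)_n-(\la+\rho)_{n-1}=1$, that is, $\la_n-\la_{n-1}=2$. By \eqref{eq:orbit} the block contains $L(\la)$, and by Proposition \ref{prop:atyp} it contains a non-semisimple Jantzen middle. By Theorem \ref{thm:A} it has no Kazhdan--Lusztig theory; indeed, no function $\ell$ satisfies \eqref{eq:KL} even for $i=1$.
\end{proof}

\end{document}
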